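\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\title{Prescribed Fourier Coefficients of Hecke Eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix coprime integers~$N \ge 1$ and~$n > 1$, and let~$\lambda \ne 0$. We show that the
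equation~$a_n(f) = \lambda$ has finitely many solutions in eigenforms~$f$ of level~$\Gamma_1(N)$
and arbitrary weight, except possibly when~$n$ is a prime or the square of a prime and~$|\lambda|^2$
is an integer. For~$n$ prime, this proves a conjecture of Calegari whenever~$|\lambda|^2 \notin \Z$.
\end{abstract}

\maketitle

\section{Introduction}

How often can a Fourier coefficient of a Hecke eigenform take a given value~$\lambda$?
For the form~$\Delta$ and~$\lambda = 0$, this is Lehmer's question~\cite{Lehmer}.
For odd~$\lambda$, Murty, Murty and Shorey~\cite{MMS} proved that~$\tau(n) = \lambda$ has finitely
many solutions~$n$. There is also a vertical problem, in which the index and the level are fixed and the
weight varies. Calegari~\cite{Blog} conjectured the following for a prime~$p$ and a level~$N$ prime to~$p$:
\begin{enumerate}
\item The equation~$a_p(f) = 0$ has finitely many solutions~$f$ without CM.
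\item For each~$\lambda \ne 0$, the equation~$a_p(f) = \lambda$ has finitely many solutions~$f$.
\end{enumerate}
Calegari and Sardari~\cite{CS} proved the first statement for odd~$p$ and even weight.
For the second, Calegari showed that the number of solutions in each weight is bounded, and that the
weights which occur are very sparse (see~\cite{Blog}, and also~\cite[\S1]{Sardari}).
As far as we know, there has been no general finiteness theorem for~$\lambda \ne 0$.

This paper provides one, for coefficients of any index prime to the level. By an \emph{eigenform of level~$N$} we mean
a normalized cuspidal newform of level dividing~$N$, of any nebentypus and any weight~$k \ge 2$.

\begin{theorem} \label{theorem:main}
Let~$N \ge 1$ and~$n > 1$ be coprime, and let~$\lambda \in \C^{\times}$. Exclude the following two cases:
\begin{enumerate}
\item[(a)] $n$ is prime and~$|\lambda|^2 \in \Z$;
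\item[(b)] $n$ is the square of a prime and~$|\lambda| \in \Z$.
\end{enumerate}
Then the set of eigenforms~$f$ of level~$N$ with~$a_n(f) = \lambda$ is finite. So is the larger set
on which~$|a_n(f)| = |\lambda|$.
\end{theorem}

There is no condition on the parity of the weight, on the primes dividing~$n$, or on residual
representations. In level one we can combine this with~\cite{CS} and include~$\lambda = 0$.

\begin{cor} \label{cor:levelone}
Let~$\Phi \in \Z[x]$ be monic and irreducible, and let~$n > 1$. If~$n$ is a prime or the square of a prime,
assume that~$\Phi$ is not~$x - m$ or~$x^2 - m$ for an integer~$m \ne 0$. Then~$\Phi$ divides the characteristic
polynomial of~$T_n$ on~$S_k(\SL_2(\Z))$ for only finitely many~$k$.
\end{cor}

When two primes are involved, the method gives more. Divisibility below is in the ring of all algebraic integers.

\begin{theorem} \label{theorem:two}
Let~$p$ and~$q$ be distinct primes not dividing~$N$.
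\begin{enumerate}
\item Let~$n$ be prime to~$N$ and divisible by~$pq$, and let~$M$ be a non-zero integer. Then~$a_n(f)$ divides~$M$
for only finitely many eigenforms~$f$ of level~$N$.
\item Let~$r \ge 1$, $h \ge 0$ and~$\lambda \ne 0$. Then only finitely many eigenforms~$f$ of level~$N$ satisfy
both~$a_{p^r}(f) = \lambda$ and~$v_q(a_q(f)) \le h$.
\end{enumerate}
\end{theorem}

For example, $a_6(f)$ is a unit for only finitely many eigenforms of a given level prime to~$6$.
Part~(2) applies in the excluded cases~(a) and~(b), and shows that only finitely many solutions
are ordinary at any given prime~$q \nmid Np$.

We fall short of the full conjecture. Case~(a) remains open, and so we cannot show that only finitely
many eigenforms of level one share the coefficient~$a_2 = -24$ with~$\Delta$; see Remark~\ref{remark:left}.
We also say nothing about prescribing a non-zero value of~$a_p(f)/p^{(k-1)/2}$, and we obtain no explicit
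bound for the weights of the solutions.

\subsection{Comparison with the case~$\lambda = 0$} \label{comparison}
If~$a_p(f) = 0$, the Galois representation of~$f$ at~$p$ is induced from a character which depends
$p$-adically analytically on~$k$. Infinitely many solutions therefore give a whole family of solutions,
and it is this family that is studied in~\cite{CS}.

For~$\lambda \ne 0$ there is no family of solutions. Take the nebentypus to be trivial. The solutions have bounded slope,
so they lie in finitely many Coleman families. If~$\alpha$ is the $U_p$-eigenvalue of such a family,
the equation~$a_p(f) = \lambda$ reads
\begin{equation} \label{basic}
\alpha (\lambda - \alpha) = p^{k-1}.
\end{equation}
The left side is analytic in~$k$, and the right side is not even continuous. What one learns from~(\ref{basic})
is that~$|k - \kappa|_p \ll p^{-ck}$ for some~$c > 0$, where~$\kappa$ is one of the finitely many $p$-adic weights
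at which~$\alpha = \lambda$. This is the source of the sparsity proved in~\cite{Blog}. To deduce finiteness, one would need to know that~$\kappa$
is not a $p$-adic Liouville number, and nothing of the kind seems to be known.

We prove nothing about~$\kappa$. Instead we remove the term~$p^{k-1}$, in one of two ways.

The first is Galois conjugation. A conjugate of~$f$ solves~(\ref{basic}) in the same weight for a conjugate~$\lambda'$ of~$\lambda$, and so
$$\alpha(\lambda - \alpha) = \alpha'(\lambda' - \alpha').$$
This equation is analytic. If it holds infinitely often, then it holds identically on a pair of Coleman families, and hence in
all large weights of an arithmetic progression. In those weights~$\alpha$ and~$\alpha'$ are Weil numbers, and complex conjugation
gives a further relation. Letting the weight tend $p$-adically to an ordinary integer, we find that~$\alpha'/\alpha$ is constant, and then
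that~$\lambda' = \pm \lambda$.

The second is to change the prime. On a $q$-adic family, the coefficient~$a_p$ is itself analytic. So infinitely many solutions of bounded
$q$-adic slope produce solutions throughout an arithmetic progression of weights, and these are too many for the $p$-adic estimate.

\subsection{Analogies with earlier work}
Passing from infinitely many solutions to an identity, and then specializing the identity somewhere else, is the strategy of
Ghate--Vatsal~\cite{GV} and of~\cite{CS}. Those papers specialize to weight one, whereas we stay in large weight.
The use of archimedean information about Hecke eigenvalues to constrain a $p$-adic family
goes back to Hida~\cite{Hida}; see also Stubley~\cite{Stubley}. The use of Coleman families for the equation~$a_p(f) = \lambda$,
and the estimate for~$|k - \kappa|_p$, are due to Calegari~\cite{Blog}. For~$n = p^r$ with~$r \ge 3$ our last step is a classical
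Diophantine equation, as it is in the horizontal problem~\cite{MMS,BCOT}.

\subsection{Some preliminaries on Hecke eigenvalues} \label{prelims}
From now on~$N$ is fixed, and all eigenforms have level~$N$. There are finitely many in each weight.
We regard~$\Qbar$ as a subfield of~$\C$. For every prime~$\ell$ we fix an embedding~$\Qbar \hookrightarrow \Qbar_{\ell}$, and write~$v_{\ell}$
for the valuation with~$v_{\ell}(\ell) = 1$.

Let~$f$ be an eigenform of weight~$k$ and nebentypus~$\chi$. Its coefficients are algebraic integers and are multiplicative.
For~$(n,N) = 1$ we have~$\overline{a_n(f)} = \chi(n)^{-1} a_n(f)$, so that~$|a_n(f)|^2 = a_n(f)^2/\chi(n)$.
If~$\sigma \in \Gal(\Qbar/\Q)$, then~$\sigma f$ is an eigenform of weight~$k$ and nebentypus~$\sigma \chi$, and hence
\begin{equation} \label{conjugate}
|a_n(\sigma f)|^2 = \sigma \left( |a_n(f)|^2 \right).
\end{equation}

Let~$p \nmid N$ be prime, write~$P = p^{k-1}$, and let~$\alpha$, $\beta$ be the roots of~$x^2 - a_p(f) x + \chi(p) P$. Then
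\begin{equation} \label{powers}
a_{p^r}(f) = \alpha^r + \alpha^{r-1} \beta + \dots + \beta^r,
\end{equation}
and~$|\alpha| = |\beta| = P^{1/2}$ by Deligne~\cite{Deligne}. We call~$v_p(a_p(f))$ the \emph{$p$-slope} of~$f$.
Suppose that it is less than~$(k-1)/2$. Then exactly one root has valuation equal to the $p$-slope. We denote this root by~$\alpha(f)$, and put
$$u = u(f) = \alpha(f)^2/\chi(p).$$
This is a non-zero algebraic integer, and the ratio of the other root to~$\alpha(f)$ is~$P/u$. With~$H_r(z) = 1 + z + \dots + z^r$, we obtain
\begin{equation} \label{u}
\overline{u} = P^2/u, \qquad |a_{p^r}(f)|^2 = u^r H_r(P/u)^2.
\end{equation}
In particular, $|a_p(f)|^2$ is determined by~$u(f)$ and~$k$.

\begin{lemma} \label{lemma:slope}
Let~$r \ge 1$, and suppose that~$a_{p^r}(f)$ divides a non-zero integer~$M$. If~$k - 1 > v_p(M)$, then the $p$-slope of~$f$ is at most~$v_p(M)$.
\end{lemma}

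\begin{proof}
The recursion~$a_{p^{i+1}} = a_p a_{p^i} - \chi(p) P a_{p^{i-1}}$ gives~$a_{p^r} \equiv a_p^r \bmod P$.
Since~$v_p(a_{p^r}) \le v_p(M) < k - 1$, it follows that~$r v_p(a_p) = v_p(a_{p^r}) \le v_p(M)$.
\end{proof}

\subsection{Preliminaries on $p$-adic families} \label{coleman}
Let~$A = \Q_p \langle s \rangle$ be the ring of power series over~$\Q_p$ which converge on the closed unit disc.
It is a principal ideal domain, and by Weierstrass preparation every non-zero element is the product of a polynomial and a unit.
We use Coleman's theory~\cite{Coleman96,Coleman97} in the following form. (See~\cite{Buzzard,Bellaiche} for
accounts which allow all~$N$ and~$p$.)

\begin{theorem}[Coleman] \label{theorem:coleman}
Let~$p \nmid N$ be prime and let~$h \ge 0$. There is an integer~$L \ge 1$ with the following property.
For each integer~$k_0$ there is a commutative $A$-algebra~$\T$, finite as an $A$-module and generated by elements
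$$T_n \ \ ((n,Np) = 1), \qquad \langle a \rangle \ \ (a \in (\Z/N\Z)^{\times}), \qquad U_p,$$
where~$a \mapsto \langle a \rangle$ is a homomorphism to~$\T^{\times}$. If~$j \in \Z$ and~$k = k_0 + Lj > h + 1$, then the
$\Q_p$-algebra homomorphisms~$\T \rightarrow \Qbar_p$ sending~$s$ to~$j$ are exactly the systems of eigenvalues of these operators
on~$S_k(\Gamma_1(N) \cap \Gamma_0(p), \Qbar_p)$ in which the eigenvalue of~$U_p$ has valuation at most~$h$.
\end{theorem}

Here~$\T$ is the Hecke algebra of overconvergent cusp forms of slope at most~$h$ over the disc of weights~$k_0 + Ls$.
Such an algebra exists over a small disc around any point of weight space. One can take the same~$L = (p-1)p^m$ for all~$k_0$
because the integers have compact closure in weight space.

Suppose that~$k > 2h + 2$. A form which is new at~$p$ has $U_p$-eigenvalue of valuation~$(k-2)/2 > h$.
So the systems in the theorem correspond bijectively to the eigenforms~$f$ of level~$N$, weight~$k$ and $p$-slope at most~$h$,
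and~$U_p$ is sent to~$\alpha(f)$. As~$\T$ is finite over~$A$ and there are finitely many classes modulo~$L$, \emph{the number of
eigenforms of weight~$k$ and $p$-slope at most~$h$ is bounded independently of~$k$}.

\section{The Argument}

\subsection{Families of tuples}
We shall need to deform several eigenforms at once. A \emph{$d$-tuple} means a sequence~$(f_1, \dots, f_d)$ of eigenforms
of the same weight. Fix~$p$ and~$h$, and keep the notation of Theorem~\ref{theorem:coleman}.

\begin{df}
A \emph{$p$-adic family of $d$-tuples} is a quotient~$B$ of the $d$-fold tensor product~$\T \otimes_A \dots \otimes_A \T$, for some~$k_0$,
such that~$B$ is a domain and~$A \rightarrow B$ is injective. A \emph{classical point} of~$B$ of weight~$k$ is a $\Q_p$-algebra
homomorphism~$x: B \rightarrow \Qbar_p$ such that~$x(s) \in \Z$ and~$k = k_0 + L x(s) > 2h + 2$.
\end{df}

A classical point~$x$ determines a $d$-tuple~$(f_1, \dots, f_d)$ of weight~$k$ whose members have $p$-slope at most~$h$.
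Let~$\ba_{n,i}$, $\balpha_i$ and~$\bu_i$ be the images in~$B$ of the elements~$T_n$, $U_p$ and~$U_p^2 \langle p \rangle^{-1}$ of the $i$th factor. Then
$$x(\ba_{n,i}) = a_n(f_i), \qquad x(\balpha_i) = \alpha(f_i), \qquad x(\bu_i) = u(f_i).$$

\begin{lemma} \label{lemma:family}
Let~$\Sigma$ be an infinite set of $d$-tuples whose members all have $p$-slope at most~$h$. Then infinitely many elements of~$\Sigma$ come from
classical points of a single $p$-adic family.
\end{lemma}

\begin{proof}
Each weight contains finitely many tuples. So we may assume that all the weights exceed~$2h + 2$ and lie in one class~$k_0 \bmod L$.
Each element of~$\Sigma$ then defines a homomorphism from the Noetherian ring~$\T \otimes_A \dots \otimes_A \T$ to~$\Qbar_p$.
Infinitely many of these kill the same minimal prime ideal. Let~$B$ be the quotient by that ideal.
An element of the kernel of~$A \rightarrow B$ vanishes at infinitely many integers, and so is zero.
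\end{proof}

Part~(3) of the next lemma is the only Diophantine estimate we need for weights. It concerns weights approaching an
ordinary integer, where no Liouville phenomenon can occur.

\begin{lemma} \label{lemma:estimate}
Let~$B$ be a $p$-adic family, and let~$b \in B$ be non-zero.
\begin{enumerate}
\item $B$ has a classical point in each weight~$k > 2h + 2$ with~$k \equiv k_0 \bmod L$.
\item $x(b) = 0$ for only finitely many classical points~$x$.
\item Let~$x_t$ be a sequence of classical points whose weights~$k_t$ tend to infinity, and converge in~$\Z_p$ to some~$k_* \in \Z$.
Then there is a constant~$C$ such that~$v_p(x_t(b)) \le C \log k_t$ for all large~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since~$A \subseteq B$ is a finite extension, the maximal ideal~$(s - j)$ of~$A$ lies under at least one and at most finitely many
maximal ideals of~$B$, and their residue fields are finite over~$\Q_p$. This proves~(1), and shows that there are finitely many classical points in each weight.

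As~$B$ is a domain, a monic equation of least degree for~$b$ over~$A$ has non-zero constant term. Hence~$b$ divides a non-zero element of~$A$.
By Weierstrass preparation, we can write
$$b b' = g(s), \qquad b' \in B, \quad 0 \ne g \in \Q_p[s].$$
The element~$b'$ satisfies a monic equation over~$A$, and the coefficients of this equation are bounded functions on~$\Z_p$. So there is a constant~$C_0$ with~$v_p(x(b')) \ge -C_0$
at all classical points. Therefore
$$v_p(x(b)) \le v_p(g(x(s))) + C_0.$$
Since~$g$ has finitely many roots, (2) follows.

For~(3), put~$j_t = (k_t - k_0)/L$ and~$j_* = (k_* - k_0)/L$. Write~$g = (s - j_*)^e g_1$ with~$g_1(j_*) \ne 0$. Since~$j_t \rightarrow j_*$, we have
$$v_p(g(j_t)) = e \, v_p(k_t - k_*) + O(1)$$
for large~$t$. Finally~$k_t - k_*$ is a positive integer for large~$t$, and so its valuation is at most~$\log (k_t - k_*)/\log p$.
\end{proof}

\subsection{Algebraic relations between two families}
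The next result says that the $U_p$-eigenvalues of two Coleman families can be algebraically dependent only by being proportional.

\begin{prop} \label{prop:proportional}
Let~$B$ be a $p$-adic family of pairs. Suppose that~$R(\bu_1, \bu_2) = 0$ for some non-zero~$R \in \Z[X,Y]$. Then the
ratio~$x(\bu_2)/x(\bu_1)$ takes finitely many values as~$x$ ranges over the classical points of~$B$.
\end{prop}

\begin{proof}
Write~$R = R_e + R_{e+1} + \dots + R_D$, where~$R_i$ is homogeneous of degree~$i$ and~$R_e \ne 0$.
Let~$x$ be a classical point of weight~$k$, and put~$u_1 = x(\bu_1)$, $u_2 = x(\bu_2)$ and~$P = p^{k-1}$.
The equation~$R(u_1,u_2) = 0$ is a relation between algebraic numbers, and so we may apply complex conjugation to it. By~(\ref{u}),
$$R(P^2/u_1, P^2/u_2) = 0.$$
Now~$R_i(1/u_1, 1/u_2) = (u_1 u_2)^{-i} R_i(u_2, u_1)$. Multiplying by~$(u_1 u_2)^D P^{-2e}$, we get
$$\sum_{i=e}^{D} P^{2(i-e)} (u_1 u_2)^{D-i} R_i(u_2, u_1) = 0.$$
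Since~$u_1$ and~$u_2$ are algebraic integers, the term with~$i = e$ is divisible by~$P^2$. In other words, the element
$$b = (\bu_1 \bu_2)^{D-e} R_e(\bu_2, \bu_1) \in B$$
satisfies~$v_p(x(b)) \ge 2(k-1)$ at every classical point.

By Lemma~\ref{lemma:estimate}(1), there are classical points in the weights~$k_0 + L p^t$ for all large~$t$, and these weights converge in~$\Z_p$ to~$k_0$.
Lemma~\ref{lemma:estimate}(3) then forces~$b = 0$. Since~$u_1 u_2 \ne 0$, the ratio~$u_2/u_1$ at any classical point is a root of the non-zero
polynomial~$R_e(X,1)$.
\end{proof}

\subsection{The number~$|a_p(f)|^2$ is rational}
We now carry out the first of the two eliminations described in~\S\ref{comparison}.

\begin{prop} \label{prop:rational}
Let~$p \nmid N$ be prime, let~$r \ge 1$, and let~$\mu > 0$. All but finitely many eigenforms~$f$ with~$|a_{p^r}(f)|^2 = \mu$ satisfy~$|a_p(f)|^2 \in \Z$.
\end{prop}

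\begin{proof}
Suppose that infinitely many do not. For each of them, $|a_p(f)|^2$ is an algebraic integer outside~$\Z$, and so is moved by some~$\sigma \in \Gal(\Qbar/\Q)$.
Put~$f' = \sigma f$. The number~$\mu$ is an algebraic integer and has finitely many conjugates. So by~(\ref{conjugate}) there are a conjugate~$\mu'$ of~$\mu$
and an infinite set~$\Sigma$ of pairs~$(f,f')$ with
\begin{equation} \label{pairs}
|a_{p^r}(f)|^2 = \mu, \qquad |a_{p^r}(f')|^2 = \mu', \qquad |a_p(f)|^2 \ne |a_p(f')|^2.
\end{equation}
Both~$a_{p^r}(f)$ and~$a_{p^r}(f')$ divide the norm~$M$ of~$\mu$. Put~$h = v_p(M)$. By Lemmas~\ref{lemma:slope} and~\ref{lemma:family},
we may replace~$\Sigma$ by an infinite subset consisting of classical points of one $p$-adic family~$B$.

\medskip

We first show that~$\bu_1$ and~$\bu_2$ are algebraically dependent. For~$\nu \in \Qbar$, let
$$G_{\nu}(X,Z) = (X^r + X^{r-1} Z + \dots + Z^r)^2 - \nu X^r.$$
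This is monic of degree~$2r$ in~$Z$. Let~$R_0(X,Y)$ be the resultant of~$G_{\mu}(X,Z)$ and~$G_{\mu'}(Y,Z)$ with respect to~$Z$.
Since~$G_{\mu}(0,Z) = Z^{2r}$, we have
$$R_0(0,Y) = G_{\mu'}(Y,0)^{2r} = (Y^{2r} - \mu' Y^r)^{2r},$$
and so~$R_0 \ne 0$. The coefficients of~$R_0$ are algebraic integers. Let~$R \in \Z[X,Y]$ be the product of its distinct Galois conjugates.

Take~$(f,f') \in \Sigma$ of weight~$k$, and write~$u = u(f)$, $u' = u(f')$ and~$P = p^{k-1}$. By~(\ref{u}) and~(\ref{pairs}),
\begin{equation} \label{twoequations}
u^r H_r(P/u)^2 = \mu, \qquad (u')^r H_r(P/u')^2 = \mu'.
\end{equation}
These equations say that~$G_{\mu}(u,P) = G_{\mu'}(u',P) = 0$, and so~$R(u,u') = 0$. Thus~$R(\bu_1,\bu_2)$ vanishes at infinitely many classical points.
It is zero by Lemma~\ref{lemma:estimate}(2).

\medskip

By Proposition~\ref{prop:proportional}, we may shrink~$\Sigma$ again and assume that~$u' = cu$ throughout, for a fixed~$c \in \Qbar^{\times}$.
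Put~$z = P/u$. Eliminating~$u^r$ from~(\ref{twoequations}) gives
\begin{equation} \label{identity}
\mu' H_r(z)^2 = c^r \mu H_r(z/c)^2.
\end{equation}
We have~$z \ne 0$ and~$v_p(z) \ge k - 1 - 2h$, so~$z$ takes infinitely many values on~$\Sigma$. Hence~(\ref{identity}) is an identity of polynomials in~$z$.
Since~$H_r(z)^2 = 1 + 2z + \cdots$, its constant and linear terms give
$$\mu' = c^r \mu, \qquad 2 \mu' = 2 c^{r-1} \mu.$$
Therefore~$c = 1$, and~$u' = u$. By~(\ref{u}) this implies~$|a_p(f)|^2 = |a_p(f')|^2$, contrary to~(\ref{pairs}).
\end{proof}

\subsection{Changing the prime}
The second elimination uses families at two different primes.

\begin{prop} \label{prop:twoprimes}
Let~$p$ and~$q$ be distinct primes not dividing~$N$. Fix~$r, d \ge 1$, $h \ge 0$ and~$c \ne 0$. Then only finitely many $d$-tuples~$(f_1, \dots, f_d)$
have all $q$-slopes at most~$h$ and satisfy
$$\prod_{i=1}^{d} a_{p^r}(f_i) = c.$$
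\end{prop}

\begin{proof}
Suppose that there are infinitely many. Then~$c$ is an algebraic integer. Let~$\Psi \in \Z[X]$ be its minimal polynomial, and note that~$\Psi(0) \ne 0$.

We begin at~$q$. By Lemma~\ref{lemma:family}, infinitely many of the tuples are classical points of one $q$-adic family~$B$. Let~$k_0 \bmod L$ be its class of weights.
As~$p^r$ is prime to~$Nq$, the element~$\Psi(\prod_i \ba_{p^r,i})$ of~$B$ is defined. It is zero by Lemma~\ref{lemma:estimate}(2).
So by Lemma~\ref{lemma:estimate}(1), for every large~$t$ there is a tuple~$(g_{t,1}, \dots, g_{t,d})$ of weight
$$k_t = k_0 + L p^t$$
such that
\begin{equation} \label{root}
\Psi \left( \prod_{i=1}^{d} a_{p^r}(g_{t,i}) \right) = 0.
\end{equation}

This is an equation in~$\Qbar$, and we now study it at~$p$. It shows that each~$a_{p^r}(g_{t,i})$ divides~$\Psi(0)$. By Lemma~\ref{lemma:slope},
the forms~$g_{t,i}$ have $p$-slope at most~$h' = v_p(\Psi(0))$ for large~$t$. By Lemma~\ref{lemma:family}, for infinitely many~$t$
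the tuple of weight~$k_t$ is a classical point~$x_t$ of one $p$-adic family~$B'$. Let
$$b = \Psi \left( \prod_{i=1}^{d} \balpha_i^r \right) \in B'.$$
By~(\ref{powers}), the difference~$a_{p^r}(g_{t,i}) - \alpha(g_{t,i})^r$ is divisible by the other root of the Hecke polynomial, whose valuation is at least~$k_t - 1 - h'$.
Comparing with~(\ref{root}), we get
$$v_p(x_t(b)) \ge k_t - 1 - h'.$$
The weights~$k_t$ converge in~$\Z_p$ to the integer~$k_0$, and so~$b = 0$ by Lemma~\ref{lemma:estimate}(3).
Thus~$\prod_i \alpha(g_{t,i})^r$ is a root of~$\Psi$ for infinitely many~$t$. But its complex absolute value is~$p^{rd(k_t - 1)/2}$, which is unbounded.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:two}]
Part~(2) is the case~$d = 1$ of Proposition~\ref{prop:twoprimes}.

For part~(1), suppose that the set~$\Sigma$ of eigenforms with~$a_n(f) \mid M$ is infinite. It is stable under~$\Gal(\Qbar/\Q)$.
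Let~$p^r$ and~$q^{r'}$ be the exact powers of~$p$ and~$q$ dividing~$n$. By multiplicativity, $a_{p^r}(f)$ and~$a_{q^{r'}}(f)$ divide~$M$ for all~$f \in \Sigma$.
After discarding finitely many weights, Lemma~\ref{lemma:slope} shows that every~$f \in \Sigma$ has $q$-slope at most~$v_q(M)$.
By~\S\ref{coleman}, the Galois orbits in~$\Sigma$ therefore have bounded size.

If~$\{f_1, \dots, f_d\}$ is an orbit, then~$c = \prod_i a_{p^r}(f_i)$ is a rational integer dividing~$M^d$.
So infinitely many orbits have the same~$d$ and the same~$c \ne 0$. This contradicts Proposition~\ref{prop:twoprimes}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
Put~$\mu = |\lambda|^2$, and suppose that~$|a_n(f)|^2 = \mu$ for infinitely many~$f$. Then~$\mu$ is a non-zero algebraic integer,
and each of these~$a_n(f)$ divides its norm. By Theorem~\ref{theorem:two}(1), $n$ is a prime power~$p^r$.
By Proposition~\ref{prop:rational}, infinitely many of the solutions have~$y := |a_p(f)|^2 \in \Z$.

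Let~$\zeta = e^{2 \pi i/(r+1)}$ and~$\theta_j = 2 + \zeta^j + \zeta^{-j}$. By~(\ref{powers}), we have~$a_{p^r}(f) = \prod_{j=1}^{r} (\alpha - \zeta^j \beta)$, and
$$(\alpha - \zeta^j \beta)(\alpha - \zeta^{-j} \beta) = \chi(p) (y - \theta_j P).$$
Taking the product over~$j$ gives
\begin{equation} \label{thue}
\prod_{j=1}^{r} (y - \theta_j P) = \mu, \qquad P = p^{k-1}.
\end{equation}
If~$r = 1$, then~$\mu = y \in \Z$, which is case~(a). If~$r = 2$, then~$\mu = (y - P)^2$, which is case~(b).

Suppose that~$r \ge 3$. Then~$\theta_1 \ne \theta_2$. Let~$S$ be the set of primes of~$\Q(\zeta)$ dividing~$p \mu (\theta_1 - \theta_2)$.
Each factor in~(\ref{thue}) is an algebraic integer dividing~$\mu$. So both terms on the left of
$$\frac{y - \theta_2 P}{(\theta_1 - \theta_2) P} + \frac{\theta_1 P - y}{(\theta_1 - \theta_2) P} = 1$$
are $S$-units. By the theorem of Siegel and Mahler (see~\cite{Lang}), there are finitely many ways to write~$1$ as a sum of two $S$-units in a number field.
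Hence~$y/P$ takes finitely many values. By~(\ref{thue}), the value of~$y/P$ determines~$P^r$. So the weight is bounded, a contradiction. \qed

\begin{remark} \label{remark:left}
Consider the equation~$a_p(f) = \lambda$ with~$\lambda$ a non-zero integer. If a solution has rational coefficients, then it has no other conjugate,
and~(\ref{basic}) is the only equation available. This is where our method stops. Any infinite sequence of distinct solutions would have coefficient fields
of bounded degree, by~\S\ref{coleman}, and would satisfy~$v_q(a_q(f)) \rightarrow \infty$ for every prime~$q \nmid Np$, by Theorem~\ref{theorem:two}(2).
In level one, Maeda's conjecture rules out such a sequence. We do not know how to rule it out unconditionally.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:levelone}}
The eigenvalues of~$T_n$ on~$S_k(\SL_2(\Z))$ are the real numbers~$a_n(f)$. So we may assume that~$\Phi$ has a real root~$\lambda$, and must show
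that~$a_n(f) = \lambda$ has finitely many solutions. If~$\lambda \ne 0$ and~$\lambda^2 \in \Z$, then~$\Phi$ is~$x - m$ or~$x^2 - m$ with~$m \ne 0$.
Hence for~$\lambda \ne 0$ the claim follows from Theorem~\ref{theorem:main}.

Now let~$\lambda = 0$. Calegari and Sardari~\cite[Cor.~1.0.2]{CS} proved, for every prime~$p$, that~$a_p(f) = 0$ has finitely many solutions of level one.
By multiplicativity, it remains to check that~$a_{p^r}(f) = 0$ implies~$a_p(f) = 0$ in level one. This is a standard use of congruences; compare~\cite{Lehmer,Gouvea}.

If~$a_{p^r}(f) = 0$, then~$\beta/\alpha$ is a root of unity of some order~$w > 1$, by~(\ref{powers}). For~$\ell \in \{2,3,5,7\}$, the semisimple mod~$\ell$
representation attached to an eigenform of level one is a sum of two powers of the cyclotomic character~\cite{Serre}.
So if~$\ell \ne p$, the reduction of~$\beta/\alpha$ lies in~$\F_{\ell}^{\times}$, and the prime-to-$\ell$ part of~$w$ divides~$\ell - 1$.
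Apply this with~$\ell = 2$ and~$\ell = 3$ if~$p \ge 5$, and with~$\ell = 5$ and~$\ell = 7$ if~$p \le 3$. In both cases~$w$ divides~$2$.
Thus~$\beta = -\alpha$ and~$a_p(f) = 0$. \qed

\end{document}
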